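# Cohomology of Lie algebras of maximal class beyond $\mathfrak m_0$ and $\mathfrak m_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fialowski and Millionschikov computed the cohomology of two Lie algebras of maximal class, $\mathfrak m_0$ and $\mathfrak m_2$. We compute the cohomology ring of every infinite-dimensional solvable Lie algebra of maximal class in characteristic zero, graded or not, and of every metabelian one over any field. The computation works over any commutative ring and determines the integral torsion in the graded case. We also find an explicit minimal generating set of $H^*(\mathfrak m_0;\mathbb Z)$, all Betti numbers of the non-solvable algebra $W^3$, and the third and fourth Betti numbers of the filiform algebras $\mathfrak m_2(n)$.

## 1. Introduction

A Lie algebra is of *maximal class* if its lower central series $C^i$ has zero intersection, $\dim C^1/C^2=2$, and $\dim C^i/C^{i+1}=1$ for all $i\ge2$. Cohomology has trivial coefficients, and cochains are continuous for this filtration. For graded algebras this means taking the direct sum of the weight components.

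Let $R$ be a commutative ring and $f=\sum_{k\ge2}f_kx^k\in R[[x]]$. Let $\mathfrak m(f)$ be the Lie algebra with topological basis $e_1,e_2,\dots$ and nonzero brackets
$$[e_1,e_i]=e_{i+1}\quad(i\ge2),\qquad [e_2,e_j]=\sum_k f_ke_{j+k}\quad(j\ge3).$$
Up to completion, every metabelian algebra of maximal class over a field is some $\mathfrak m(f)$, and so is every solvable one in characteristic zero. This classification is not new (see [Br] and the discussion in [BKT, §3]), but §3 includes a proof.

Put $\mathfrak m_0=\mathfrak m(0)$ and $\mathfrak m_k=\mathfrak m(x^k)$. We grade $\mathfrak m_k$ by $\operatorname{wt}e_1=1$ and $\operatorname{wt}e_i=k+i-2$ for $i\ge2$. We grade $\mathfrak m_0$ like $\mathfrak m_2$. Killing $e_i$ for $i>n$ gives $\mathfrak m_0(n)$ and $\mathfrak m_2(n)$.

In the Witt algebra, where $[e_i,e_j]=(j-i)e_{i+j}$, put $L_k=\langle e_k,e_{k+1},\dots\rangle$ and $W^k=\langle e_1\rangle\oplus L_k$. For $k\ge2$, in characteristic zero, $W^k$ is a non-solvable algebra of maximal class, and $W^2=L_1$.

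### Previous results

- Fialowski and Millionschikov [FM] gave bases of $H^*(\mathfrak m_0)$ over any field and of $H^*(\mathfrak m_2)$ in characteristic $\ne2$, with a product formula for $\mathfrak m_0$. Adjoint coefficients were treated in [M1].
- Nikolayevsky and Tsartsaflis [NT] proved that the rings $H^*(\mathfrak m_0)$ and $H^*(\mathfrak m_2)$ are isomorphic over $\mathbb F_2$.
- Goncharova [G] computed $H^*(L_k)$; see also Weinstein [W].
- Over $\mathbb C$, the graded algebras of maximal class generated in weights $1$ and $k$ are conjectured to be $\mathfrak m_0,\mathfrak m_k,W^k$. This is proved for $k=2$ [F] and $k=3$ [BKT].
- In characteristic zero the Betti numbers of $\mathfrak m_0(n)$ are known [Bo, AS]. The case of $\mathfrak m_2(n)$ is left open in [FM], and [NT] records that only $b_1$ and $b_2$ were known.

### Notation

Let $c_j$ be the elementary symmetric polynomial of degree $j$ in $x_1,\dots,x_q$. Put
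$$S_q=R[[c_1,\dots,c_q]],\qquad B_q=R[[c_2,\dots,c_q]].$$
Let $S_q^\vee$ be the $R$-span of the functionals "coefficient of a monomial in the $c_j$". It is an $S_q$-module by $(G\varphi)(F)=\varphi(GF)$. Let $B_q^\vee\subset S_q^\vee$ be the kernel of $c_1$. Define $\tau_q,\sigma_q\in B_q$ by
$$T_q:=f(x_1)+\dots+f(x_q)\equiv\tau_q+\sigma_qc_1\pmod{c_1^2}.$$

Let $e^i$ be the dual basis, and set
$$\Omega_q=\sum_{2\le i_1<\dots<i_q}\frac{\det(x_a^{\,i_b-2})}{\prod_{a<b}(x_b-x_a)}\;e^{i_1}\wedge\dots\wedge e^{i_q}.$$
The coefficients are the Schur polynomials, which form a basis of $\mathbb Z[c_1,\dots,c_q]$. Hence $\varphi\mapsto\omega(\varphi):=\varphi(\Omega_q)$ is an isomorphism $S_q^\vee\to\Lambda^q(e^2,e^3,\dots)$.

For $\alpha=(\alpha_2,\dots,\alpha_q)$, let $\omega_\alpha$ be the coefficient of $c^\alpha=c_2^{\alpha_2}\cdots c_q^{\alpha_q}$ in $\Omega_q$. For example, omitting wedges,
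$$\omega_{(0)}=e^2e^3,\qquad \omega_{(1)}=e^3e^4-e^2e^5,\qquad \omega_{(0,1)}=e^3e^4e^5-e^2e^4e^6+e^2e^3e^7.$$
For $q\ge2$ and $\varphi\in B_q^\vee$, put
$$u(\varphi)=\sum_\alpha\varphi(c^\alpha)\,\omega_{\alpha+(0,\dots,0,1)}.$$

### New results

**Theorem A.** *Let $R$ and $f$ be arbitrary, and let $\tau_q$ act on $B_q^\vee$. Then*
$$H^*(\mathfrak m(f);R)\cong R\langle1,\,e^1,\,e^2,\,e^2\wedge e^3\rangle\ \oplus\ \bigoplus_{q\ge2}\bigl(\ker\tau_q\oplus\operatorname{coker}\tau_q\bigr).$$
*An element $\varphi\in\ker\tau_q$ is represented by the $q$-cocycle $u(\varphi)$. The class of $\varphi$ in $\operatorname{coker}\tau_q$ is represented by the $(q+1)$-cocycle $e^2\wedge u(\varphi)$.*

*All products are determined by $[e^1][e^2]=0$ and the following two rules. For $\varphi\in B_a^\vee$ and $\psi\in B_b^\vee$,*
$$\omega(\varphi)\wedge\omega(\psi)=\omega(\varphi*\psi),\qquad(\varphi*\psi)(F)=(\varphi\otimes\psi)\Bigl(F(x,y)\prod_{i\le a,\ j\le b}(y_j-x_i)\Bigr).\tag{1}$$
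*If $q\ge2$, $\varphi\in B_q^\vee$ and $\omega(\varphi)$ is a cocycle, then*
$$[e^1]\,[\omega(\varphi)]=-[e^2\wedge\omega(\sigma_q\varphi)].\tag{2}$$

The cases $f=0$ and $f=x^2$ over a field are those treated in [FM] and [NT].

**Corollary.** *Let $k\ge2$.*

1. *Over a field $K$, the Poincaré series $\sum\dim H^q_w(\mathfrak m_k)\,s^qt^w$ equals*
$$1+s(t+t^k)+s^2t^{2k+1}+\sum_{q\ge2}\frac{s^q\,t^{kq+q(q+1)/2}\,\eta_q}{(1-t^2)\cdots(1-t^q)}.$$
*Here $\eta_q=1+st^k$ if $k$ is a power of $\operatorname{char}K$, or if $q=2$ and $1+(-1)^k=0$ in $K$. Otherwise $\eta_q=1-t^k$.*
2. *The torsion subgroup of $H^3(\mathfrak m_k;\mathbb Z)$ is $B_2^\vee/2B_2^\vee$ if $k$ is even. For $q\ge3$, that of $H^{q+1}(\mathfrak m_k;\mathbb Z)$ is $B_q^\vee/pB_q^\vee$ if $k$ is a power of a prime $p$. There is no other torsion.*
3. *If $f(x+y)=f(x)+f(y)$, then $H^*(\mathfrak m(f))\cong H^*(\mathfrak m_0)$ as rings. This applies to $\mathfrak m_{p^r}$ in characteristic $p$, and extends the theorem of [NT] to all primes.*

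**Theorem B.** *Let $H=H^*(\mathfrak m_0;R)$. The following classes form an $R$-basis of $H^+/(H^+)^2$, and hence a minimal generating set of $H$:*

- *$e^1$, $e^2$, and all $\omega_\alpha$ of degree $2$;*
- *for $q\ge3$, the $\omega_\alpha$ with $\alpha_q\ge1$ and $\alpha_j\ge2^{q-1-j}$ for $3\le j\le q-1$.*

*Thus the generators of degree $q\ge3$, counted by weight, have generating function*
$$\frac{t^{\,q(q+3)/2+2^{q-1}-1}}{(1-t^2)\cdots(1-t^q)}.$$
*Over a field, those of degree $q\ge3$ with $\alpha_2=0$ are also cocycles of $\mathfrak m_2$, and they are independent modulo decomposables in $H^*(\mathfrak m_2)$.*

This is an exterior analogue of Stroh's theorem on perpetuants and of the basis found by Kraft and Procesi [KP]. The form $\Omega_q$ plays the role of Stroh's "potenziante", and our proof adapts their method to exterior algebras and to all characteristics.

**Theorem C.** *In characteristic zero,*
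$$b_q(W^3)=\lfloor3q/2\rfloor+1\qquad(q\ge0).$$
*The weights of $H^q(W^3)$ are $\frac{3q^2+(-1)^qq}{2}+2j$ for $0\le j\le\lfloor3q/2\rfloor$, each occurring once. For every fixed $k\ge2$, $b_q(W^k)=\Theta(q^{k-2})$ as $q\to\infty$.*

By [BKT], the Betti numbers are now known for all complex graded algebras of maximal class generated in weights $1$ and $3$.

**Theorem D.** *In characteristic zero, for $n\ge8$,*
$$b_3(\mathfrak m_2(n))=\Bigl\lfloor\frac{n-2}3\Bigr\rfloor+3,$$
$$b_4(\mathfrak m_2(n))=2\Bigl\lfloor\frac{n-2}3\Bigr\rfloor+1+[z^{n-6}]\,\frac{1-z^{12}}{(1-z)(1-z^3)(1-z^4)(1-z^9)}.$$
*For every fixed $q\ge2$, $b_q(\mathfrak m_2(n))=\Theta(n^{q-2})$ as $n\to\infty$.*

To my knowledge, Theorems A–D are new apart from the special cases credited above. I do not determine the exact Betti numbers of $W^k$ for $k\ge4$, those of $\mathfrak m_2(n)$ in general degree, or a full minimal generating set of $H^*(\mathfrak m_2)$ in characteristic $\ne2$.

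## 2. Proof of Theorem A and the Corollary

The cochain algebra is $C=\Lambda(e^1,e^2,\dots)$, with $d\xi(X,Y)=\xi([X,Y])$ on $1$-forms. Put $E(x)=\sum_{i\ge2}e^ix^{i-2}$. Since $e^2\wedge e^2=0$, the structure equations are
$$de^1=0,\qquad dE(x)=\bigl(x\,e^1+f(x)\,e^2\bigr)\wedge E(x).$$
By the definition of $\Omega_q$,
$$E(x_1)\wedge\dots\wedge E(x_q)=\prod_{a<b}(x_b-x_a)\cdot\Omega_q.\tag{3}$$
The Vandermonde product is not a zero divisor, so we may cancel it. Three formulas follow.

First, the Leibniz rule gives $d\Omega_q=(c_1e^1+T_qe^2)\wedge\Omega_q$. That is,
$$d\omega(\chi)=e^1\wedge\omega(c_1\chi)+e^2\wedge\omega(T_q\chi)\qquad(\chi\in S_q^\vee).\tag{4}$$

Second, $\Omega_a(x)\wedge\Omega_b(y)=\prod_{i,j}(y_j-x_i)\,\Omega_{a+b}(x,y)$. This proves (1). Also $\varphi*\psi\in B_{a+b}^\vee$, because $c_1(x,y)=c_1(x)+c_1(y)$.

Third, since $e^2=E(0)$, we have $e^2\wedge\Omega_q=c_q\cdot\Omega_{q+1}|_{c_{q+1}=0}$. That is,
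$$e^2\wedge\omega(\chi)=\omega\bigl(F\mapsto(c_q\chi)(F|_{c_{q+1}=0})\bigr).\tag{5}$$
In particular, $e^2\wedge\omega(\chi)$ depends only on $c_q\chi$.

**A smaller complex.** Let $N=\bigoplus_{q\ge1}\omega(B_q^\vee)$. It contains $e^2$, and it is closed under products by (1) and under $d$ by (4). We claim that the inclusion of $Z=R\oplus Re^1\oplus N$ in $C$ is a quasi-isomorphism.

Write $\Lambda^+=\Lambda^{\ge1}(e^2,e^3,\dots)$, so that
$$C/Z=(\Lambda^+/N)\oplus(e^1\wedge\Lambda^+).$$
The operator $c_1$ on $S_q^\vee$ is surjective with kernel $B_q^\vee$. By (4), the component $\Lambda^+/N\to e^1\wedge\Lambda^+$ of $d$ is therefore bijective.

Take a cocycle of $C/Z$. By surjectivity we can subtract a coboundary to remove its second component. By injectivity the remainder is zero. Thus $C/Z$ is acyclic, which proves the claim.

**The differential on $N$.** For $q\ge2$, formula (5) gives
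$$e^2\wedge\omega_{\alpha+(0,\dots,0,1)}=\omega_{(\alpha,0)}.$$
Separating the $\omega_\alpha$ according to whether their last index vanishes, we obtain
$$N=Re^2\oplus R\,e^2\wedge e^3\oplus\bigoplus_{q\ge2}\bigl(u(B_q^\vee)\oplus e^2\wedge u(B_q^\vee)\bigr).$$
Both $u$ and $e^2\wedge u$ are injective.

Write $u(\varphi)=\omega(\varphi^+)$, so that $c_q\varphi^+=\varphi$. Then $c_q\tau_q\varphi^+=\tau_q\varphi=c_q(\tau_q\varphi)^+$. Formulas (4) and (5) give
$$du(\varphi)=e^2\wedge u(\tau_q\varphi),\qquad d\bigl(e^2\wedge u(\varphi)\bigr)=0.$$
The forms $1,e^1,e^2,e^2\wedge e^3$ are closed. So $Z$ is the direct sum of their span and the two-term complexes $B_q^\vee\xrightarrow{\tau_q}B_q^\vee$. This proves the additive statement.

**Multiplication by $e^1$.** We have $e^1\wedge e^2=de^3$. Now let $q\ge2$. For $\varphi\in B_q^\vee$, define $\varphi'\in S_q^\vee$ by applying $\varphi$ to the coefficient of $c_1^1$. Then
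$$c_1\varphi'=\varphi,\qquad T_q\varphi'=\sigma_q\varphi+(\tau_q\varphi)'.$$
Suppose $\omega(\varphi)$ is closed. Then $c_q\tau_q\varphi=0$ by (4) and (5). Hence $c_q(\tau_q\varphi)'=0$, and
$$d\omega(\varphi')=e^1\wedge\omega(\varphi)+e^2\wedge\omega(\sigma_q\varphi).$$
This proves (2) and completes the proof of Theorem A. ∎

**Proof of the Corollary.** Over a field, we first determine when $\tau_q$ vanishes.

- Clearly $\tau_2=0$ exactly when $f(x)+f(-x)=0$.
- For $q\ge3$, $\tau_q=0$ exactly when $f$ is additive. Indeed, $\tau_q=0$ gives $f(x)+f(y)+f(-x-y)=0$. Setting $y=0$ shows that $f(-x)=-f(x)$, and additivity follows. Conversely, if $f$ is additive then $T_q=f(c_1)$.

If $\tau_q\ne0$, it acts injectively on the domain $B_q$, which is the full linear dual of $B_q^\vee$. So it acts surjectively on $B_q^\vee$, and its kernel is the continuous dual of $B_q/(\tau_q)$.

(1) The form $\omega_\alpha$ has weight $kq+\binom q2+\sum_j j\alpha_j$. The monomial $x^k$ is additive exactly when $k$ is a power of the characteristic. The series now follows from Theorem A.

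(2) Over $\mathbb Z$, torsion can occur only in $\operatorname{coker}\tau_q$ with $\tau_q\neq0$. Write $\tau_q=\gamma\bar\tau$, with $\gamma$ a positive integer and $\bar\tau$ a primitive homogeneous polynomial. Multiplication by $\bar\tau$ is injective modulo every prime, so it is split injective in each degree. Hence $\bar\tau$ is surjective on $B_q^\vee$, and $\operatorname{coker}\tau_q=B_q^\vee/\gamma B_q^\vee$.

For $q=2$ we have $\tau_2=2(-c_2)^{k/2}$ if $k$ is even, and $\tau_2=0$ if $k$ is odd. For $q\ge3$, the criterion above shows that a prime $p$ divides $\gamma$ exactly when $k$ is a power of $p$. In that case $p^2\nmid\gamma$, because $x^k+y^k+(-x-y)^k$ has the coefficient $\pm\binom k{k/p}$, of $p$-adic valuation $1$.

(3) Here $T_q=f(c_1)$, so $\tau_q=\sigma_q=0$. The description in Theorem A is then the same as for $f=0$. ∎

For example, $\tau_q=-2c_2$ for $\mathfrak m_2$. In characteristic $\ne2$ and degree $q\ge3$, a basis of $H^q(\mathfrak m_2)$ consists of the $\omega_\alpha$ with $\alpha_2=0$ and $\alpha_q\ge1$.

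## 3. The algebras covered by Theorem A

**Proposition.** *Let $\mathfrak g$ be of maximal class over a field $K$. Suppose that $\mathfrak g$ is metabelian, or that it is solvable and $\operatorname{char}K=0$. Then its completion is isomorphic to some $\mathfrak m(f)$.*

*Proof.* Replace $\mathfrak g$ by its completion and the $C^i$ by their closures.

Suppose first that $C^2$ is abelian, and let $X,Y$ span $\mathfrak g/C^2$. Then $C^2$ is a cyclic $K[[x,y]]$-module generated by $[X,Y]$, where $x=\operatorname{ad}X$ and $y=\operatorname{ad}Y$. So $C^2\cong K[[x,y]]/I$ for a local ring with Hilbert function $1,1,1,\dots$.

After possibly exchanging $X$ and $Y$, this ring is $K[[x]]$, and $y=f(x)$. Subtracting a multiple of $X$ from $Y$ removes the linear term of $f$. Take $e_1=X$ and $e_i=(\operatorname{ad}X)^{i-2}Y$ for $i\ge2$.

Now let $\mathfrak g$ be solvable, with $\operatorname{char}K=0$. Vergne's theorem ([V]; [FM, §2]) says that $\bigoplus C^i/C^{i+1}\cong\mathfrak m_0$. So there is an $X$ such that $C^2$ is free of rank one over $K[[x]]$, where $x=\operatorname{ad}X$, and $C^{i+2}=x^iC^2$.

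The closure of the last nonzero derived algebra is a nonzero abelian submodule of $C^2$. It therefore equals some $C^r$. Let $\pi$ be the action of the nilpotent algebra $\mathfrak g/C^r$ on $C^r\cong K[[x]]$.

Suppose some $\pi(Y)$ does not commute with $x$. Replacing $Y$ repeatedly by $[Y,X]$, we may assume that $h=[\pi(Y),x]$ is nonzero and commutes with $x$. Then $h$ is multiplication by a power series, which lies in $x^2K[[x]]$ because $[Y,X]\in C^2$. In characteristic zero this gives
$$(\operatorname{ad}\pi(Y))^nx=\Bigl(h\frac d{dx}\Bigr)^nx\ne0\quad\text{for all }n,$$
contradicting nilpotency.

Hence $\pi(\mathfrak g)\subset K[[x]]$ is abelian, and $[C^2,C^r]=0$. For $v,w\in C^2$ it follows that
$$x^{2r}[v,w]=\sum_i\binom{2r}i[x^iv,x^{2r-i}w]=0.$$
Since $x$ is injective on $C^2$, the ideal $C^2$ is abelian, and the first case applies. ∎

## 4. Proof of Theorem B

By Theorem A, $H=R\oplus Re^1\oplus N$, and $e^1$ annihilates $H^+$. In degrees $1$ and $2$ there are no nonzero decomposables.

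Fix $q\ge3$. Everything is graded, so we work with polynomial rings:
$$A_q=R[c_2,\dots,c_q]\ \subset\ V=R[x_1,\dots,x_q]/(c_1)=R[x_1,\dots,x_{q-1}].$$
This extension is integral.

**Step 1: a product of linear forms.** Put $x_S=\sum_{i\in S}x_i$ and
$$\rho=\prod_{\emptyset\ne S\subset\{1,\dots,q-1\}}x_S.$$
It has degree $2^{q-1}-1$. In $V$, complementary subsets of $\{1,\dots,q\}$ have opposite sums. So the symmetric group acts on $\rho$ by a character. This character is trivial, because the transposition $(1\,2)$ fixes $\rho$.

By averaging, $\rho\in\mathbb Q[c_2,\dots,c_q]$. It is integral over the integrally closed ring $\mathbb Z[c_2,\dots,c_q]$, so it lies in that ring.

**Step 2: the annihilator of the decomposables.** Let $R=K$ be a field. The space $H^q$ is the graded dual of $A_q$. Let $J\subset A_q$ be the annihilator of the decomposable classes. By (1), $F\in J$ exactly when
$$F(x,y)\prod_{i,j}(y_j-x_i)=0\quad\text{in }A_a\otimes A_b$$
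for all $a,b\ge1$ with $a+b=q$.

The factor $\prod(y_j-x_i)$ is nonzero in this domain. To see this, assume $b\ge2$, and evaluate over $\bar K$ at $x=0$ and at nonzero $y_j$ with sum zero.

Thus $F\in J$ exactly when $F$, viewed in $V$, vanishes over $\bar K$ on every hyperplane $x_S=0$. The factors of $\rho$ are pairwise non-proportional in every characteristic, so this means $\rho\mid F$ in $V$. The quotient $F/\rho$ is then integral over $A_q$ and lies in its fraction field, so it lies in $A_q$. Therefore
$$J=\rho A_q.$$

**Step 3: leading terms.** Order $V$ lexicographically with $x_1>\dots>x_{q-1}$. For $2\le j\le q$, the leading term of $c_j$ is $-x_1^2x_2\cdots x_{j-1}$. These monomials are multiplicatively independent, so they induce a monomial order on $A_q$.

The leading monomial of $\rho$ in $V$ is $\prod_i x_i^{2^{q-1-i}}$. Comparing exponents, its leading term in $A_q$ is $\pm c^\mu$, where
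$$\mu_2=0,\qquad\mu_j=2^{q-1-j}\quad(3\le j\le q-1),\qquad\mu_q=1.$$
The elements $\rho c^\beta$ form a basis of $J$, with leading terms $\pm c^{\mu+\beta}$. In each degree, their pairing matrix with the $\omega_{\mu+\beta}$ is triangular with diagonal entries $\pm1$. So the $\omega_{\mu+\beta}$ form a basis of the indecomposables of degree $q$ over every field.

**Step 4: arbitrary coefficients.** Fix a degree and a weight. Consider the map from the free abelian group on these classes to the corresponding part of $H^+/(H^+)^2$ over $\mathbb Z$. Both groups are finitely generated, and the map becomes an isomorphism over every prime field. It is surjective by reduction modulo all primes, and injective by tensoring with $\mathbb Q$.

Since $H^*(\mathfrak m_0;R)=H^*(\mathfrak m_0;\mathbb Z)\otimes R$, the result holds over every $R$. The generating function follows from $\deg\rho=2^{q-1}-1$.

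**Step 5: the algebra $\mathfrak m_2$.** The $\omega_{\mu+\beta}$ with $\beta_2=0$ are cocycles because $\tau_q=-2c_2$. By (4), every coboundary in $N$ is a product in $N$. By (2), every product with $[e^1]$ is represented by such a product. Hence $J$ annihilates the coboundaries in $N$ and the decomposable classes of $H^q(\mathfrak m_2)$. Independence follows from Step 3. ∎

## 5. Proof of Theorem C

The algebras are defined over $\mathbb Q$, so we may work over $\mathbb C$. We compute homology, which is dual to cohomology in each weight. Put $U=U(L_1)$ and $\pi_q^\pm=(3q^2\pm q)/2$.

Following Feigin and Fuchs, we use the resolution of the trivial module by Verma modules [RW, FF], together with the singular vector formula of Benoit and Saint-Aubin [BS]. See [M2] for an account of both. We need the following facts.

> The trivial $U$-module has a graded free resolution $P$ with $P_0=Ug_0$ and $P_q=Ug_q^-\oplus Ug_q^+$ for $q\ge1$, where $\operatorname{wt}g_q^\pm=\pi_q^\pm$. Put $g_0^\pm=g_0$. Up to nonzero scalars, the coefficient of $g_q^-$ in $dg_{q+1}^-$ is $D_{3q+1}$, and the coefficient of $g_q^+$ in $dg_{q+1}^+$ is $D_{3q+2}$. Here
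> $$D_n=\sum_{i_1+\dots+i_r=n}\frac{(n-1)!^2\,(-2/3)^{n-r}}{\prod_{l=1}^{r-1}(i_1+\dots+i_l)(n-i_1-\dots-i_l)}\;e_{i_1}\cdots e_{i_r},$$
> and the sum is over compositions of $n$.

From the formula we use only that the coefficient of $e_2^{n/2}$ is nonzero when $n$ is even.

**The algebra $W^3$.** It is an ideal of $L_1$ with quotient spanned by $z=e_2$. By the Poincaré–Birkhoff–Witt theorem, $P$ is a free resolution over $U(W^3)$. So $H_*(W^3)$ is the homology of
$$\bar P=\mathbb C\otimes_{U(W^3)}P.$$
This is the complex of free $\mathbb C[z]$-modules obtained by setting $e_i=0$ for $i\ne2$.

Let $u_q=g_q^+$ for even $q$ and $u_q=g_q^-$ for odd $q$. For $q\ge1$, let $v_q$ be the other generator, and put $v_0=0$. Put $\beta_q=\lfloor3q/2\rfloor+1$. Then $2\beta_q$ equals $3q+2$ for even $q$ and $3q+1$ for odd $q$. Hence in $\bar P$,
$$dv_{q+1}\equiv\lambda_qz^{\beta_q}u_q\pmod{\mathbb C[z]v_q},\qquad\lambda_q\ne0.$$

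The subcomplex generated by the $v_q$ is $\mathbb C[z]v_q\oplus\mathbb C[z]\,dv_{q+1}$ in degree $q$. It is acyclic, because $d$ is injective on each $\mathbb C[z]v_q$. The quotient complex in degree $q$ is
$$\bigl(\mathbb C[z]/(z^{\beta_q})\bigr)u_q.$$
Its differential vanishes for reasons of weight, since $\operatorname{wt}z=2$:

- for even $q$, $\operatorname{wt}u_{q+1}-\operatorname{wt}u_q=2q+1$ is odd;
- for odd $q$, $\operatorname{wt}u_{q+1}-\operatorname{wt}u_q=4q+2\ge2\beta_q$.

So this quotient is $H_q(W^3)$. This gives the stated dimensions and weights.

**Growth for $W^k$.** By [G] and [W, §2],
$$\dim H_q(L_k)=\binom{q+k-1}{k-1}+\binom{q+k-2}{k-1},$$
and all weights of $H_q(L_k)$ lie between $kq+3\binom q2$ and $2kq+3\binom q2$. The codimension-one ideal $L_k\subset W^k$ gives an exact sequence
$$0\to\operatorname{coker}\bigl(e_1|H_q(L_k)\bigr)\to H_q(W^k)\to\ker\bigl(e_1|H_{q-1}(L_k)\bigr)\to0,$$
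in which the last map lowers weight by $1$.

The dimension of the cokernel is the number of graded Jordan strings of $e_1$. Each string meets a weight space at most once. Hence
$$b_q(W^k)\ge\frac{\dim H_q(L_k)}{kq+1},$$
which is the lower bound.

The sequence also shows that all weights of $H_q(W^k)$ are at most $2kq+3\binom q2$. The space $\mathbb C\otimes_{U(W^k)}P_q$ has basis $e_2^{a_2}\cdots e_{k-1}^{a_{k-1}}g_q^\pm$, and $\pi_q^\pm\ge3\binom q2$. Only $O(q^{k-2})$ of these basis elements have weight in the required range. This is the upper bound. ∎

## 6. Proof of Theorem D

Put $m=n-2$. The abelian ideal $\mathfrak a=\langle e_3,\dots,e_n\rangle$ is $K[x]/(x^m)$, with $e_1$ and $e_2$ acting as $x$ and $x^2$. Dividing alternating polynomials by the Vandermonde product identifies $\Lambda^q\mathfrak a$ with
$$G_q=K[c_1,\dots,c_q]/(h_j:\ j>m-q),$$
where the $h_j$ are the complete symmetric polynomials.

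This is the standard presentation of the cohomology ring of the Grassmannian $\operatorname{Gr}(q,m)$. It satisfies Poincaré duality with top degree $q(m-q)$. The elements $e_1$ and $e_2$ act by the power sums $c_1$ and $c_1^2-2c_2$.

Let $a_q$ be the dimension of $G_q/(c_1,c_2)$, and let $\delta_q$ be its top degree.

**Step 1: the spectral sequence.** In the Hochschild–Serre spectral sequence of $\mathfrak a$, the term $E^2_{i,q}$ is the $i$-th Koszul homology of these two operators on $G_q$. Thus
$$E^2_{0,q}=G_q/(c_1,c_2),\qquad E^2_{2,q}=\operatorname{Ann}(c_1,c_2).$$
These two spaces are Poincaré dual. The Koszul complex has Euler characteristic zero, so $E^2_{0,q},E^2_{1,q},E^2_{2,q}$ have dimensions $a_q,2a_q,a_q$.

The only possible further differentials are $d^2:E^2_{2,q}\to E^2_{0,q+1}$. An element of degree $d$ in $G_q$ has weight $d+3q+\binom q2$, and $e_1\wedge e_2$ has weight $3$. Since $d^2$ preserves weight, it lowers polynomial degree by $q$. Its source lies in degrees at least $q(m-q)-\delta_q$. So it vanishes if
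$$q(m-q-1)>\delta_q+\delta_{q+1}.\tag{6}$$

**Step 2: the cases $q\le3$.** Clearly $a_1=a_2=1$ and $\delta_1=\delta_2=0$. For $q=3$, modulo $c_1$ and $c_2$, we have $\sum h_jz^j=1/(1-c_3z^3)$. Hence $a_3=\lfloor m/3\rfloor$ and $\delta_3\le m-3$.

**Step 3: the case $q=4$.** Put $X=c_3$ and $Y=-c_4$. Modulo $c_1$ and $c_2$,
$$\sum h_jz^j=\frac1{1-Xz^3-Yz^4}.$$
Since $Yh_j=h_{j+4}-Xh_{j+1}$, the ideal $I=(h_j:j\ge m-3)$ of $K[X,Y]$ is spanned by the $X^ih_j$ with $j\ge m-3$.

Fix a degree $d$. Then $I_d$ is spanned by the $X^ih_{d-3i}$ for $0\le i<r$, where
$$r=\#\{i\ge0:\ d-3i\ge m-3\}.$$
List the monomials of degree $d$ as $X^{\alpha_j}Y^{\beta_j}$ for $0\le j<\nu$, with
$$\alpha_j=\alpha_0+4j,\qquad\beta_j=\beta_0-3j,\qquad0\le\alpha_0\le3.$$
The coefficient of $X^{\alpha_j}Y^{\beta_j}$ in $X^ih_{d-3i}$ is the number of north-east lattice paths from $(i,0)$ to $(\alpha_j,\beta_j)$.

Consider the minor of this matrix with $0\le i,j<\min(r,\nu)$. The sources lie in order on one side of the triangle $\alpha,\beta\ge0$, $3\alpha+4\beta\le d$, and the sinks lie in order on another side. By planarity, a vertex-disjoint path system must join source $i$ to sink $i$. By the Lindström–Gessel–Viennot lemma [GV], the minor equals the number of such systems.

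One such system exists: let path $i$ go north to $(i,\beta_i)$ and then east to $(\alpha_i,\beta_i)$. These paths are disjoint because the $\beta_i$ strictly decrease. So the minor is positive, and $\dim I_d=\min(r,\nu)$.

The quotient in degree $d$ therefore has dimension $\#\{j:r\le j<\nu\}$. Now $j=\lfloor\alpha_j/4\rfloor$, and $j\ge r$ means $d-3j\le m-4$. Summing over $d$ gives
$$a_4=\#\bigl\{(\alpha,\beta)\in\mathbb Z_{\ge0}^2:\ 3(\alpha-\lfloor\alpha/4\rfloor)+4\beta\le m-4\bigr\}.$$
We have
$$\sum_{\alpha\ge0}z^{3(\alpha-\lfloor\alpha/4\rfloor)}=\frac{1+z^3+z^6+z^9}{1-z^9},$$
so $a_4$ is the coefficient appearing in Theorem D. Moreover $3\lfloor\alpha/4\rfloor\le d/4$, so $\delta_4\le4(m-4)/3$.

**Step 4: conclusion.** For $m\ge6$, condition (6) holds for $q=1,2,3$, because
$$m-2>0,\qquad2(m-3)>m-3,\qquad3(m-4)>(m-3)+\tfrac43(m-4).$$
Hence $b_3=a_3+2a_2+a_1$ and $b_4=a_4+2a_3+a_2$. These are the stated formulas.

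For general $q\ge2$, Step 1 gives $b_q\le a_q+2a_{q-1}+a_{q-2}$. The number $a_q$ is at most the number of monomials in $c_3,\dots,c_q$ of degree at most $qm$. So $b_q=O(n^{q-2})$.

In weights at most $n$, the cochain complexes of $\mathfrak m_2(n)$ and $\mathfrak m_2$ coincide. Part 1 of the Corollary then gives a lower bound of the same order. ∎
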